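# Transverse instability of hybrid light-matter solitons: explicit bands, exact increments, and the absence of two-dimensional solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all bright, gray-dark and gray-gray soliton stripes in a planar waveguide with strong light-matter coupling are transversely unstable. Every bright soliton has a positive eigenvalue throughout an explicit band of finite wavenumbers. For dark solitons on a modulationally stable background, the long-wavelength increment is obtained in closed form. Dark solitons are also unstable for every transverse wavenumber above an explicit threshold, with an increment that stays bounded away from zero at short wavelengths. Consequently, they are orbitally unstable for any transverse period. Finally, the model has no steadily moving solitons or vortices localized in both directions.

## I. Introduction

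When guided photons couple strongly to quantum-well excitons, the dispersion relation splits into two polariton branches [1]. Repulsion between excitons then supports solitons at very low pulse energies [2]. In one dimension (1D), the two-branch model has bright, dark and antidark solutions [2–4]. In a planar waveguide these become stripes, which may be destroyed by transverse modulation [5,6].

Yulin and Zezyulin [7] examined this possibility. For bright solitons they derived a long-wavelength expansion and treated finite wavelengths numerically. For dark solitons they proposed, by analogy, an expression for the increment whose denominator was computed numerically for several parameter sets. They reported a bounded interval of unstable wavenumbers, and asked whether stable solitons or vortices localized in both directions exist. Among rigorous tools, the criterion of Rousset and Tzvetkov [8] needs an energy Hessian that is bounded below, which fails here. Pelinovsky and Shimabukuro [9] proved transverse instability for related Dirac equations, for sufficiently small wavenumbers.

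In this paper, we establish the following results. Here $k$ is the transverse wavenumber, and the remaining notation is introduced in Secs. II and III.

1. Every bright soliton has a positive eigenvalue whenever $0<k^2<\frac{\kappa}{2}\cot\alpha\cos^2\theta$.
2. Every dark soliton on a modulationally stable background has a positive eigenvalue $\lambda_1|k|+O(k^2)$, with $\lambda_1$ given by the elementary formula (24).
3. The background $(A_\infty,\psi_\infty)$ of a dark or antidark soliton is unstable at wavenumber $k$ if and only if $k^2>\kappa|\psi_\infty/A_\infty|$ or $2g|\psi_\infty|^3>\kappa|A_\infty|$. The soliton inherits this instability, so its unstable band is unbounded.
4. These spectral instabilities imply nonlinear orbital instability.
5. There is no nonzero steadily moving state in $H^1(\mathbb R^2)$.

Sections II–IV describe the model, its 1D solutions and the stability equations. Sections V and VI treat bright and dark solitons, Sec. VII proves the last two statements, and Sec. VIII concludes.

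## II. The model

The photonic field $A$ and the excitonic field $\psi$ obey [2,7]

$$i(A_t+A_z)+A_{xx}=-\kappa\psi,\qquad i\psi_t=-\kappa A+g|\psi|^2\psi, \tag{1}$$

with $\kappa,g>0$. For a stripe with velocity $v=\sin^2\alpha\in(0,1)$, put $\zeta=z-vt$ and

$$y=\frac{2\kappa\zeta}{\sin2\alpha},\qquad T=\kappa t\sin2\alpha+y\cos2\alpha,\qquad X=x\sqrt{\kappa\cot\alpha},$$

$$(A,\psi)=\sqrt{\frac{\kappa\tan\alpha}{g}}\;e^{-\frac i2[(\omega_1+\omega_2)T+(\omega_1-\omega_2)y]}\,(U\tan\alpha,\;W),$$

where $\omega_{1,2}$ are real constants. The velocity then drops out:

$$i(U_T+U_y)+U_{XX}+\omega_1U+W=0,\qquad i(W_T-W_y)+\omega_2W+U=|W|^2W. \tag{2}$$

Solitons are stationary solutions $\Phi(y)=(U,W)$. Their frequency in the moving frame is $\delta=\frac\kappa2(\omega_1+\omega_2)\sin2\alpha$. Primes denote $y$-derivatives.

## III. Summary of 1D solutions

Bright solitons [2,4] have $\omega_1=\omega_2=\omega=\sin\theta$ with $|\theta|<\pi/2$, and

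$$U=\sqrt n\,e^{i\varphi},\quad W=\sqrt n\,e^{3i\varphi},\quad n=\frac{4\cos^2\theta}{\cosh(2y\cos\theta)-\omega},\quad \varphi=\frac14\int_0^y n\,dy .$$

The functions $C=\cos2\varphi$ and $S=\sin2\varphi$ satisfy

$$C=n/4-\omega,\qquad n'=-2Sn,\qquad S'=Cn/2. \tag{3}$$

A nonzero background is $\Phi_\infty=\sqrt{n_0}\,(-r,1)$, up to a constant phase, with $\omega_1=1/r$ and $\omega_2=r+n_0$. The two first integrals of the stationary equations [3] show that $N=|W|^2-n_0$ obeys

$$N'^2=N^2\left[\mu^2+(r+1/r)N-N^2/4\right],\qquad \mu^2=2rn_0-(r-1/r)^2.$$

For $\mu^2>0$, which forces $r>0$, there is one dip (the dark soliton) and one hump (the antidark soliton). Each is unique up to translation and phase.

We need a convenient form of the dark soliton, together with its neighbors that drift with a small speed $s$ on the same background. Let $\gamma=(1+s)/(1-s)$ and $\sigma=\sqrt{4\gamma+2rn_0}$, and set

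$$U=\frac{r\sigma-2\gamma e^{i\vartheta}}{\sqrt{2r}},\qquad W=\frac{e^{i\vartheta}(\sigma e^{i\vartheta}-2r)}{\sqrt{2r}},\qquad (1+s)\vartheta'=r+\frac\gamma r-\sigma\cos\vartheta, \tag{4}$$

with $\vartheta(0)=0$. Then $|W|^2=n_0+2(1+s)\vartheta'$, and substitution shows that (4), as a function of $y-sT$, solves (2).

The dark soliton is the case $s=0$. There $\sigma=\rho$, and $\vartheta$ decreases from $\vartheta_0$ to $-\vartheta_0$ with exponential rate $\mu$, where

$$\rho=\sqrt{4+2rn_0},\qquad \cos\vartheta_0=\frac{r+1/r}{\rho},\qquad 0<\vartheta_0<\frac\pi2 . \tag{5}$$

This family contains all gray-gray solitons. The gray-dark solitons of Refs. [4,7] are those with $\rho=2r$, and their parameter $\theta$ equals $\ln r$.

## IV. Stability equations

For real $\Lambda$, add $e^{\Lambda T}Y(y)\cos kx$ to $\Phi$, where $Y=(a,p)\in\mathbb C^2\simeq\mathbb R^4$. With $K=k^2\tan\alpha/\kappa$, linearization gives

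$$\begin{aligned}a'&=-\Lambda a+i(\omega_1-K)a+ip,\\ p'&=\Lambda p-i\omega_2p-ia+i(2|W|^2p+W^2\bar p).\end{aligned}\tag{6}$$

We abbreviate this as $Y'=\mathcal A(y)Y+\Lambda BY+K(-ia,0)$, where $B(a,p)=(-a,p)$.

Put $\lambda=\kappa\Lambda\sin2\alpha$, so that $e^{\Lambda T}=e^{\lambda t}e^{\Lambda y\cos2\alpha}$. If $\Lambda>0$ and a nonzero solution of (6) decays at an exponential rate greater than $\Lambda$, then $\lambda$ is an eigenvalue of the stability problem of Ref. [7], with a square-integrable eigenfunction.

For $E=(E_a,E_p)$, write $\bar E\cdot Y=\bar E_aa+\bar E_pp$ and introduce the symplectic form $\Omega(E,Y)=\operatorname{Im}(\bar E_aa-\bar E_pp)$. At $\Lambda=0$, it is constant on pairs of solutions of (6). If $E'=\mathcal AE$ and $Y$ solves (6), then

$$\Omega(E,Y)'=-\Lambda\operatorname{Im}(\bar E\cdot Y)-K\operatorname{Re}(\bar E_aa). \tag{7}$$

The symmetry modes $E_1=i\Phi$ and $E_2=\Phi'$ solve $E'=\mathcal AE$, and $\Omega(E_1,E_2)=0$.

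We also use the conjugation lemma [10]. Suppose that the matrix of a linear system is analytic in parameters and converges exponentially, uniformly in them, as $y\to\pm\infty$. Then, locally in the parameters, a change of variables $I+O(e^{-c|y|})$, with $c>0$ and analytic in the parameters, transforms the system on each half-line into its limiting system.

## V. Bright solitons

### A. Transverse instability in the long-wavelength limit

We use the sign-change argument for the Evans function [11]. As $|y|\to\infty$, system (6) becomes complex-linear, with exponents $-iK/2\pm\nu$, where

$$\nu^2=1+\varpi^2,\qquad \varpi=\Lambda-i(\omega-K/2).$$

For $\Lambda\ge0$ and $0\le K<2(1+\omega)$, choose $\operatorname{Re}\nu>0$. Since $\nu-\varpi=1/(\nu+\varpi)$, we have $\operatorname{Re}\nu>\Lambda$.

For $\beta\in\mathbb C$, let $Y^+_\beta$ be the solution decaying at $+\infty$ with $a\sim\beta e^{-(\nu+iK/2)y}$. Let $Y^-_\beta$ be the solution decaying at $-\infty$ with $p\sim\beta e^{(\nu-iK/2)y}$. In the coordinates $(\operatorname{Re}a,\operatorname{Im}a,\operatorname{Re}p,\operatorname{Im}p)$, define the real continuous function

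$$D(\Lambda,K)=\det[Y_1^+,Y_i^+,Y_1^-,Y_i^-]_{y=0}.$$

It vanishes exactly when (6) has a nonzero decaying solution.

First, $D>0$ for $\Lambda>\max n$. Indeed, along any nonzero solution,

$$(|a|^2-|p|^2)'\le-2\Lambda(|a|^2+|p|^2)+2n|p|^2<0.$$

Hence, for $\beta\ne0$, we have $|p|<|a|$ everywhere on $Y^+_\beta$ and $|a|<|p|$ everywhere on $Y^-_\beta$. The $a$-block of $Y^+$ and the $p$-block of $Y^-$ are therefore invertible for all $y$. Their determinants are positive, by continuity from infinity. Thus $D$ is a positive multiple of $\det(I-\mathsf T_+\mathsf T_-)$ for two strict contractions $\mathsf T_\pm$, and so it is positive.

Second, $D(0,K)<0$ for small $K>0$. At $\Lambda=K=0$, both decaying planes equal $\operatorname{span}(E_1,E_2)$. Continue $E_j$ to solutions $E_j^\pm$ at $K>0$ by keeping their coefficients $\beta$ fixed.

At $+\infty$, these coefficients are a common complex multiple of $(i,-\cos\theta)$, a positively oriented pair. At $-\infty$, they are a multiple of $(i,\cos\theta)$, a negatively oriented pair. Since $\Omega(E_1^+,E_2^+)=0$, it follows that $D(0,K)$ is a fixed negative multiple of

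$$\det[E_1^+,E_2^+,E_1^-,E_2^-]=\det\big[\Omega(E_i^+,E_j^-)\big]_{i,j=1,2}.$$

Integrating (7) over the two half-lines gives

$$\Omega(E_i^+,E_j^-)=\Omega(E_i^+,E_j)+\Omega(E_i,E_j^-)+O(K^2)=-K\mathcal G_{ij}+O(K^2).$$

Here $\mathcal G$ is the real $L^2$ Gram matrix of $iU$ and $U'$. These functions are independent because $|U|$ is not constant. Hence $\det\mathcal G>0$, and $D(0,K)<0$ for small $K>0$.

A positive eigenvalue therefore exists until $D(0,K)$ first vanishes or $K$ reaches $2(1+\omega)$.

### B. Transverse instability for finite wavelengths

We now show that $D(0,K)\ne0$ for

$$0<K<K_1:=\tfrac12\cos^2\theta. \tag{8}$$

Suppose that $(a,p)$ is a decaying solution at $\Lambda=0$. Write $a=U\xi$, $p=W\eta$ and $d=\xi-\eta$, and mark real and imaginary parts by $R$ and $I$. System (6) gives

$$\begin{aligned}\xi_I'&=-K\xi_R-Cd_R+Sd_I,&\quad d_R'&=K\xi_I+2Sd_R,\\ \eta_R'&=Cd_I-Sd_R,& d_I'&=-K\xi_R+2Sd_I-2n\eta_R.\end{aligned}$$

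Introduce $J=nd_R$, $V=n\eta_R-2Sd_I$ and $G=K\xi_R$. Using (3) and $2Sd_I=n\xi_R-J-V$, we obtain

$$J'=Kn\xi_I,\qquad V'=2S(V+G-J/2), \tag{9}$$

$$(J\xi_I+Vd_I)'=Kn|\xi|^2-\mathcal B,\qquad \mathcal B=2G(V+J)+2V^2+CJ^2/n. \tag{10}$$

We add terms to the left side of (10) to make it monotone. Put $m=(1+\omega)/2$ and $l=1-m$, and define $\tau(y)\in[0,1]$ by $n=8m(1-\tau)$. Then

$$K_1=2ml,\quad C=1-2m\tau,\quad S^2=4m\tau(1-m\tau),\quad \tau'=2S(1-\tau).$$

The bounded smooth functions

$$f=l\left(\tau-\tfrac14\right),\qquad Z=\frac{lS(5-4\tau)}{4(1-m\tau)}$$

satisfy

$$2SZ=K_1+nf=K_1\tau(5-4\tau). \tag{11}$$

Consider

$$\mathcal F=K_1(J\xi_I+Vd_I)+ZV^2+SJ^2/n.$$

By (11), $K_1Vd_I+ZV^2=nV(Z\eta_R-fd_I)$. Therefore $\mathcal F=O(|a|^2+|p|^2)$, and $\mathcal F\to0$ at both infinities.

Differentiating with (9)–(11) and completing two squares gives

$$\begin{aligned}\mathcal F'={}&K(K_1-K)n|\xi|^2+n\Big(G+fV-\frac{K_1J}{n}\Big)^2+\frac{(J'+SJ)^2}{n}\\&+nc_{11}V^2+2c_{12}VJ+\frac{c_{22}J^2}{n},\end{aligned}\tag{12}$$

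where

$$c_{11}=\frac{Z'}n+2f-f^2,\quad c_{12}=K_1f-\frac{K_1+nf}2,\quad c_{22}=\frac{Cn}2+S^2-K_1C-K_1^2 .$$

It remains to show that the last line of (12) is nonnegative. Define

$$P=\tfrac34-l(\tau-\tfrac14)^2-\tfrac18(1-m\tau)(5-4\tau),\qquad R=\tfrac12\tau(5-4\tau)-l(\tau-\tfrac14).$$

Differentiating (11), and using $1-2m\tau\le(1-m\tau)^2$, we find

$$c_{11}=l\left[\frac34-l\Big(\tau-\frac14\Big)^2-\frac{(1-2m\tau)(5-4\tau)}{8(1-m\tau)}\right]\ge lP,\qquad c_{12}=-2mlR. \tag{13}$$

Minimizing the quadratic $c_{22}$ over $\tau$ gives

$$c_{22}=2m\left[(1+m)(1-2m\tau)+2m\tau^2-2ml^2\right]\ge2ml\left(1-\tfrac m2+\tfrac{5m^2}2\right)\ge5m^2l. \tag{14}$$

The last step uses $1-3m+\frac52m^2>0$. By (13) and (14), it suffices to prove $P\ge\frac45R^2$.

Both $P$ and $R$ are affine in $m$. Hence $P-\frac45R^2$ is concave in $m$, and only the two endpoints need checking. At $m=0$,

$$P-R^2=\tfrac14\tau(1-\tau)(1-4\tau)^2\ge0.$$

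At $m=1$ we have $0\le R\le\frac{25}{32}$, so

$$P-\tfrac45R^2\ge P-\tfrac58R=\tfrac18-\tfrac7{16}\tau+\tfrac34\tau^2>0.$$

Thus $\mathcal F'\ge K(K_1-K)|a|^2$. Integration forces $a\equiv0$, and then $p\equiv0$.

Since $K_1<2(1+\omega)$, continuity gives $D(0,K)<0$ throughout (8). Consequently, **every bright soliton has a real eigenvalue $\lambda>0$ whenever**

$$0<k^2<\frac\kappa2\cot\alpha\,\cos^2\theta. \tag{15}$$

## VI. Gray-dark and gray-gray solitons

Consider perturbations of the background proportional to $e^{\Lambda T+\nu y}$, now with complex $\Lambda$ and $\nu$, treating $\bar a$ and $\bar p$ as independent unknowns. Put

$$z_1=i(\Lambda+\nu),\qquad z_2=i(\Lambda-\nu),\qquad b=1/r-K.$$

The dispersion relation is

$$[(b+z_1)(r-n_0+z_2)-1]\,[(b-z_1)(r-n_0-z_2)-1]-n_0^2(b^2-z_1^2)=0. \tag{16}$$

Section VI B shows that the background is stable in 1D exactly when $n_0\le r/2$, and that otherwise it is unstable at every $k$. In Sec. VI A we therefore assume $n_0\le r/2$.

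### A. Transverse instability in the long-wavelength limit

Let $q=\partial_s\Phi|_{s=0}$ be the derivative of the family (4). It is bounded and satisfies $q'=\mathcal Aq-BE_2$. We need two integrals,

$$M=\int\operatorname{Im}(\bar q\cdot\Phi')\,dy,\qquad \mathcal E=\int|U'|^2dy.$$

Multiples of $\Phi'$ do not contribute to $M$, so the $s$-derivative may be taken at fixed $\vartheta$. This gives

$$\partial_s\Phi=\frac{4}{\sqrt{2r}}\Big(\frac r\rho-e^{i\vartheta},\ \frac{e^{2i\vartheta}}\rho\Big),\qquad \operatorname{Im}(\overline{\partial_s\Phi}\cdot\partial_\vartheta\Phi)=\frac8r\Big(1-\frac r\rho\cos\vartheta\Big).$$

The last expression is positive, since $r<\rho$ by (5). Integrating from $\vartheta_0$ to $-\vartheta_0$, and using $|U'|^2=2\vartheta'^2/r$, we get

$$M=-\frac{16}{r\rho}(\rho\vartheta_0-r\sin\vartheta_0)<0,\qquad \mathcal E=\frac{4\rho}r(\sin\vartheta_0-\vartheta_0\cos\vartheta_0)>0. \tag{17}$$

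At $k=0$, the point $\Lambda=0$ lies in the continuous spectrum, so perturbation theory for isolated eigenvalues does not apply. Instead we match solutions from the two half-lines. Set

$$K=\epsilon^2,\qquad \Lambda=\epsilon\ell,\qquad \ell\ \text{near}\ \ell_0=\sqrt{-\mathcal E/M}.$$

*Spatial exponents.* At $\epsilon=0$, Eq. (16) reads $\nu^4-\mu^2\nu^2=0$. Two roots remain near $\pm\mu$. Expanding (16), the other two are $\epsilon\hat\nu+O(\epsilon^3)$, where

$$F(\hat\nu):=2n_0r(\ell+\hat\nu)^2-\Big[r(\ell+\hat\nu)+\frac{\ell-\hat\nu}r\Big]^2-2n_0=0.$$

The leading coefficient of $F$ is $\mu^2>0$, while

$$F(-\ell)=-4\ell^2/r^2-2n_0<0,\qquad F(\ell)=4r\ell^2(2n_0-r)-2n_0<0.$$

The roots are therefore real and simple. We label them so that

$$\hat\nu_+<-\ell<\ell<\hat\nu_-. \tag{18}$$

The limits of $\mathcal A(y)$ at $\pm\infty$ differ from the matrix $\mathcal A_\infty$ at $\Phi_\infty$ only by constant phase rotations, which preserve $\Omega$. The kernel of $\mathcal A_\infty$ is spanned by $i\Phi_\infty$. Hence the slow eigenvectors can be chosen analytic, of the form $i\Phi_\infty+\epsilon e_\pm+O(\epsilon^2)$, with

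$$\mathcal A_\infty e_\pm=(\hat\nu_\pm-\ell B)\,i\Phi_\infty.$$

Thus $e_+-e_-$ is a generalized eigenvector that completes a basis with $i\Phi_\infty$ and the eigenvectors for $\pm\mu$. The vector $i\Phi_\infty$ is $\Omega$-orthogonal to itself and to those two eigenvectors. Nondegeneracy of $\Omega$ then gives

$$\Omega(i\Phi_\infty,\,e_+-e_-)\ne0. \tag{19}$$

*Matching.* On $\pm y\ge0$, the conjugation lemma provides a fast solution $Y_f^\pm$ with exponent near $\mp\mu$ and a slow solution $Y_s^\pm$ with exponent near $\epsilon\hat\nu_\pm$. Both are analytic in $(\epsilon,\ell)$. At $\epsilon=0$, the decaying solutions on either half-line are spanned by $E_2$, and the bounded ones by $E_1,E_2$. We may therefore normalize so that $Y_f^\pm=E_2$ and $Y_s^\pm=E_1$ at $\epsilon=0$. Set

$$Y=Y_f^++x_+Y_s^+\quad(y>0),\qquad Y=(1+x_0)Y_f^-+x_-Y_s^-\quad(y<0),$$

and let $[Y]=Y(0+)-Y(0-)$.

Choose linear functionals $\pi_1,\pi_2$ dual to $E_1(0),E_2(0)$. Together with $\Omega(E_1(0),\cdot)$ and $\Omega(E_2(0),\cdot)$, they are coordinates on $\mathbb R^4$. First impose

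$$\pi_1[Y]=\pi_2[Y]=\epsilon^{-1}\Omega(E_1,[Y])=0. \tag{20}$$

This is a linear system for $x_0,x_\pm$, with coefficients analytic at $\epsilon=0$. To evaluate it there, differentiate (7) in $\epsilon$ and integrate from infinity:

$$\partial_\epsilon\Omega(E_1,Y_f^\pm)\big|_{y=\epsilon=0}=\tfrac\ell2\big(|\Phi(0)|^2-|\Phi_\infty|^2\big),\qquad \partial_\epsilon\Omega(E_1,Y_s^\pm)\big|_{y=\epsilon=0}=\Omega(i\Phi_\infty,e_\pm).$$

The first value is the same on both sides. At $\epsilon=0$, system (20) therefore reduces to

$$x_0=0,\qquad x_+=x_-,\qquad x_+\,\Omega(i\Phi_\infty,e_+-e_-)=0.$$

By (19), it has a unique analytic solution for small $\epsilon$, and $x_0,x_\pm=O(\epsilon)$.

*The remaining condition.* By (7),

$$\Omega(E_2,[Y])=\int\left[\epsilon\ell\operatorname{Im}(\bar E_2\cdot Y)+\epsilon^2\operatorname{Re}(\bar U'a)\right]dy. \tag{21}$$

We may expand under the integral, because $E_2$ decays at rate $\mu$, whereas $Y$ is bounded by a constant times $e^{O(|\epsilon|)|y|}$ even for small complex $\epsilon$.

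Since $Y=E_2$ at $\epsilon=0$, expression (21) is $O(\epsilon^2)$. Hence $[Y]=O(\epsilon^2)$, and $Y_1=\partial_\epsilon Y|_{\epsilon=0}$ is continuous at the origin. It is bounded because $x_\pm=O(\epsilon)$, and it solves $Y_1'=\mathcal AY_1+\ell BE_2$. Therefore

$$Y_1=-\ell q+c_1E_1+c_2E_2 \tag{22}$$

for some real $c_{1,2}$. The last two terms do not contribute to (21), because $\int\operatorname{Im}(\bar E_2\cdot E_1)\,dy=\frac12\int(|\Phi|^2)'dy=0$. We arrive at

$$\epsilon^{-2}\Omega(E_2,[Y])=\ell^2M+\mathcal E+O(\epsilon). \tag{23}$$

The implicit function theorem gives a real root $\ell=\ell_0+O(\epsilon)$. At this root, $Y$ solves (6) on the whole line. For small $\epsilon>0$, it decays at a rate greater than $\Lambda$, by (18).

In the original units, **every dark soliton with $n_0\le r/2$ has a real eigenvalue $\lambda=\lambda_1|k|+O(k^2)$, where $\lambda_1>0$ and**

$$\lambda_1^2=\kappa\sin^3\!\alpha\,\cos\alpha\;\frac{\rho^2(\sin\vartheta_0-\vartheta_0\cos\vartheta_0)}{\rho\vartheta_0-r\sin\vartheta_0}. \tag{24}$$

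As a check, $r=1$ and $n_0\to0$ give $\Lambda^2/K\simeq n_0/6$. This is the Kuznetsov–Turitsyn value [6] for a black Schrödinger soliton with squared sound speed $n_0/2$.

### B. Transverse instability for short wavelengths

For $z_1\ne\pm b$, relation (16) is equivalent to

$$\Big(z_2+\frac{z_1}{b^2-z_1^2}\Big)^2=(r-\Xi)(r-2n_0-\Xi),\qquad \Xi=\frac b{b^2-z_1^2}. \tag{25}$$

A mode is bounded in $\zeta$ at fixed $t$ when $\operatorname{Re}(\nu+\Lambda\cos2\alpha)=0$. It follows that growing modes correspond exactly to roots with

$$\operatorname{Im}z_2=\cot^2\!\alpha\,\operatorname{Im}z_1>0,\qquad\text{and then}\qquad \operatorname{Re}\lambda=\kappa\cot\alpha\,\operatorname{Im}z_1. \tag{26}$$

Let $H(z_1)$ be the larger imaginary part of the two roots $z_2$. It is continuous away from $\pm b$ and bounded at infinity.

Suppose that some real $z_1\ne\pm b$ has $\Xi\in(r-2n_0,r)$. Then $H(z_1+ih)-h\cot^2\alpha$ is positive at $h=0$ and negative for large $h$. It vanishes in between, which gives (26).

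For real $z_1\ne\pm b$, the range of $\Xi$ is

$$(-\infty,0)\cup[1/b,\infty)\ \ (b>0),\qquad \{0\}\ \ (b=0),\qquad (-\infty,1/b]\cup(0,\infty)\ \ (b<0).$$

For $r>0$ and $K\ge0$, this range meets $(r-2n_0,r)$ exactly when $K>1/r$ or $n_0>r/2$.

Conversely, suppose that neither inequality holds. Then $H=0$ on $\mathbb R\setminus\{\pm b\}$. In the upper half-plane $H$ is subharmonic, since it is continuous and, away from isolated branch points, is locally a maximum of two harmonic functions. Near $\pm b$, each root is either bounded or equal to $1/(z_1\mp b)+O(1)$, so $H$ is bounded above. The Phragmén–Lindelöf principle gives $H\le0$, which excludes (26).

In physical variables, **the background is unstable at wavenumber $k$ if and only if**

$$k^2>\kappa\,\frac{|\psi_\infty|}{|A_\infty|}\qquad\text{or}\qquad 2g|\psi_\infty|^3>\kappa|A_\infty|. \tag{27}$$

Cutting off a growing plane-wave mode on longer and longer intervals far from the core produces approximate eigenfunctions. Hence $\lambda$ also belongs to the spectrum of the dark or antidark soliton.

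The increment does not tend to zero as $K\to\infty$. Choose $\chi>0$ with $1/(2\chi)\in(r-2n_0,r)$, and put $z_1=-b+\chi+ih$. As $b\to-\infty$, both $\Xi$ and $-z_1/(b^2-z_1^2)$ converge to $1/[2(\chi+ih)]$, uniformly for $0\le h\le1$. The limit of $H$ is positive at $h=0$. Thus, for all large $K$, the zero found above occurs at some $h\ge h_0$, with $h_0>0$ independent of $K$. By (26), $\operatorname{Re}\lambda\ge\kappa h_0\cot\alpha$.

For gray-dark solitons, the second inequality in (27) becomes $e^{2\theta}>4/3$. This proves the 1D threshold that Ref. [4] obtained from asymptotics and numerical evaluation. The first inequality becomes $k^2>\kappa e^{-\theta}\cot\alpha$. The bounded interval reported in Ref. [7] therefore cannot be the whole unstable set. Physically, the additional band corresponds to two upper polaritons scattering into an upper and a lower one, a process discussed for microcavities by Ciuti [12].

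Lower-branch plane waves, which have $r<0$, are unstable at every $K\ge0$. For them $r\le1/b<0$, so the range of $\Xi$ contains all of $(r-2n_0,r)$.

## VII. Nonlinear instability and two-dimensional states

### A. Orbital instability

Let the fields have period $L$ in $x$, and suppose that some $k\in(2\pi/L)\mathbb Z$ is spectrally unstable. We adapt a standard argument [13,14], measuring perturbations in the algebra $H^2(\mathbb R\times\mathbb R/L\mathbb Z)$.

In the moving frame, with $e^{-i\delta t}$ removed, the linearization $\mathcal L$ is a skew-adjoint operator plus a bounded one. The time-one map is therefore $u\mapsto\mathsf Mu+O(\|u\|^2)$, where $\mathsf M=e^{\mathcal L}$ has spectral radius $\varrho>1$. Choose an approximate eigenvalue $\varsigma$ of $\mathsf M$ with $|\varsigma|=\varrho$.

Given a small $\varepsilon>0$ and an integer $j_*\ge1$, take a complex unit vector $e$ with $\|\mathsf M^je-\varsigma^je\|\le\varepsilon$ for $j\le j_*$. Choose its phase so that

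$$\|\operatorname{Re}[(\varsigma^{j_*}-\varsigma^{j_*-1})e]\|\ge\varrho^{j_*-1}(\varrho-1)/\sqrt2.$$

Start from $u_0=\varepsilon\varrho^{-j_*}\operatorname{Re}e$. Since $\|\mathsf M^j\|=O(\varrho^{3j/2})$, induction in the discrete Duhamel formula gives

$$\|u_j-\mathsf M^ju_0\|=O\big(\varepsilon^2\varrho^{2(j-j_*)}\big),\qquad j\le j_*,$$

with a constant independent of $j_*$. For fixed small $\varepsilon$, it follows that $\|u_{j_*}-u_{j_*-1}\|\ge c\varepsilon$ with a fixed $c>0$, although $u_0\to0$ as $j_*\to\infty$.

All translates and phase rotations of the soliton are fixed points of the time-one map, with a common local Lipschitz constant. At time $j_*-1$, the solution must therefore lie at distance at least $c'\varepsilon$ from all of them, with $c'>0$ fixed.

Hence **dark and antidark solitons are orbitally unstable for every $L>0$**. Bright solitons are orbitally unstable whenever $k=2\pi/L$ satisfies (15).

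### B. Absence of fully localized solitons

Consider a solution of (1) with frequency $\delta$, velocity $(v_x,v)$ and profiles $A,\psi\in H^1(\mathbb R^2)$.

If $v=0$, conservation of $|A|^2+|\psi|^2$ makes $\int|A|^2dx$ independent of $\zeta$. Thus $A=0$, and then $\psi=0$.

If $v\ne0$, replace the comoving coordinate $x$ by $x-v_x\zeta/v$, and remove the factor $e^{iv_xx/(2v)}$ from both fields. This gives

$$i(1-v)A_\zeta+A_{xx}+\delta_1A+\kappa\psi=0,\qquad -iv\psi_\zeta+\delta\psi+\kappa A=g|\psi|^2\psi,$$

where $\delta_1=\delta+v_x^2/(4v^2)$. In particular, $A_{xx}\in L^2$.

We use Pohozaev identities, as Ghidaglia and Saut did for the nonelliptic Schrödinger equation [15]. Define

$$I_1=\operatorname{Re}\!\int\!\big[i(1-v)\bar AA_\zeta-iv\bar\psi\psi_\zeta\big],\qquad I_2=\int|A_x|^2,$$

$$I_3=\int\!\big[\delta_1|A|^2+\delta|\psi|^2+2\kappa\operatorname{Re}(\bar A\psi)\big],\qquad I_4=\frac g2\int|\psi|^4 .$$

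Test the equations with $(\bar A,\bar\psi)$, with $\zeta\partial_\zeta(\bar A,\bar\psi)$ and with $x\partial_x(\bar A,\bar\psi)$, and take real parts. Mollification and a dilated cutoff justify this, because the cutoff errors are bounded by tails of integrable functions. The three identities are

$$I_1-I_2+I_3-2I_4=0,\qquad -I_2+I_3-I_4=0,\qquad I_1+I_2+I_3-I_4=0.$$

They imply $I_4+2I_2=0$. Since $g>0$, both fields vanish. **There is therefore no nonzero steadily moving state in $H^1(\mathbb R^2)$, with or without vorticity.**

## VIII. Conclusion

We have proved the transverse instability of the bright, gray-dark and gray-gray solitons of Eq. (1) throughout their existence domains. Bright solitons are unstable on the explicit band (15). Dark solitons on a modulationally stable background have the long-wavelength increment (24), and all dark solitons are unstable on the unbounded band given by (27). The pieces of a broken stripe cannot form exact, steadily moving localized solitons.

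Several questions remain open. The bound (15) is sufficient and is not claimed to be sharp. We have not located the upper edge of the real branch for dark solitons, nor decided whether bright solitons are unstable at all large $k$. All statements concern the conservative paraxial model, and they do not exclude long-lived localized transients.
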